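\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\def\X{{\cal X}}\def\Y{{\cal Y}}\def\T{{\cal T}}\def\Q{{\cal Q}}\def\N{{\cal N}}\def\Z{{\cal Z}}
\def\bR{{\mathbf R}}\def\bE{{\mathbf E}}\def\e{{\rm e}}
\def\Tr{{\rm Tr}}\def\Opt{{\rm Opt}}\def\Prob{{\rm Prob}}\def\Var{{\rm Var}}\def\Diag{{\rm Diag}}
\def\Risk{{\rm Risk}}\def\Ro{\Risk_{\rm opt}}\def\Rl{\Risk_{\rm lin}}
\def\qed{\hfill$\Box$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\title{Sharp Nonoptimality Factors of Linear Recovery\\ in Gaussian Observation Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study how much is lost, in worst-case mean squared error, by using a linear estimate to recover $Bx$
from $\omega=Ax+\sigma\xi$, where $\xi$ is standard Gaussian, $x$ belongs to a symmetric convex set $\X$,
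and $A$, $B$ are arbitrary. For ellipsoids, the largest possible loss factor is exactly the
Ibragimov--Has'minskii constant $\mu_*\approx1.247$, as in dimension one. For ellitopes given by $K$
quadratic forms, the efficiently computable estimate of Juditsky and Nemirovski loses at most
$2\ln K+11$. The worst case is $2\ln K-\Theta(\ln\ln K)$, both for this estimate and for the best
linear one. For a general $\X$ the factor is at most $(T_2(\X)+4)^2$, where $T_2$ is the type 2 constant.
Conversely, a bound on the factor implies a dimension-free bound on $T_2(\X)$.
\end{abstract}

\section{Introduction}
Suppose that a signal $x$ from a known convex compact set $\X=-\X\subset\bR^n$ is observed through
\[
\omega=Ax+\sigma\xi\qquad[A:m\times n,\ \sigma>0,\ \xi\sim\N(0,I_m)],
\]
and that the quantity of interest is $Bx\in\bR^\nu$. The risk of an estimate $\widehat w(\cdot)$ is
\[
\Risk[\widehat w|\X]=\sup_{x\in\X}\left[\bE\|\widehat w(Ax+\sigma\xi)-Bx\|_2^2\right]^{1/2}.
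\]
We write $\Ro[\X]$ for its infimum over all Borel estimates, and $\Rl[\X]$ for its infimum over linear
estimates $\widehat w_H(\omega)=H^T\omega$. All nonoptimality factors below compare \emph{squared} risks.

The classical results concern special data. Let $r(\tau)$ be the minimax mean squared error of recovering
$\theta\in[-\tau,\tau]$ from an $\N(\theta,1)$ observation. The best linear estimate in this problem has
mean squared error $\tau^2/(1+\tau^2)$, and the worst ratio
\begin{equation}\label{mu}
\mu_*=\sup_{\tau>0}{\tau^2\over(1+\tau^2)r(\tau)}\approx1.247
\end{equation}
is the Ibragimov--Has'minskii constant \cite{IH,DLM}. The factor $\mu_*$ remains valid for direct
observations on quadratically convex orthosymmetric sets \cite{DLM} and for linear forms \cite{Don}.
On Sobolev ellipsoids, linear estimates are asymptotically minimax \cite{Pin}.

Juditsky and Nemirovski \cite{JN1} allowed for arbitrary $A$ and $B$. They considered \emph{ellitopes},
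such as intersections of $K$ concentric elliptic cylinders, and built an efficiently computable linear
estimate with squared risk at most a quantity $\Opt$. Their Theorem 2.1 reads
\[
\Opt\le 6\ln\left({8KM_*^2/\Ro^2[\X]}\right)\Ro^2[\X],
\]
where $M_*$ is an upper bound on $\max_{x\in\X}\|Bx\|_2$. The approach was extended to other sets and
losses in \cite{JN2}. In \cite[Chapter 4]{JN3} the factor was reduced to $O(1)\ln(K+1)$, with a large
absolute constant. For a single ellipsoid, Pathak, Wainwright and Xiao \cite{PWX} obtained the factor 4,
allowing also for random $A$. For $A=B=I$, Javanmard and Zhang \cite{JZ} obtained $O(\ln K)$ on polytopes
with $2K$ facets. Recently Neykov \cite{Ney} conjectured that for $A=B=I$ the factor of the best
projection estimate is polynomial in the type 2 constant of $\X$.

Our goal is to find the true size of the factor. We prove that for all $A$, $B$, $\sigma$,
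\[
{\Opt\over\Ro^2[\X]}\le
\begin{cases}\mu_*,&K=1,\\ 2\ln K+\min[11,\,13-\ln\ln K],&K\ge2.\end{cases}\eqno{(*)}
\]
The first bound is exact. The second cannot be improved by more than $O(\ln\ln K)$, even if $\Opt$ is
replaced with $\Rl^2[\X]$. We also show that boundedness of the type 2 constant is necessary and
sufficient for linear estimates to be near-optimal for all $A$ and $B$. The sufficiency part proves
Neykov's conjecture.

Two ingredients of the proofs are classical: the restriction to a hardest box \cite{DLM}, and the
comparison with a Gaussian prior \cite{Pin,JN1}. What we add is a choice of coordinates in which the box
argument works although $A$ and $B$ are not diagonal, and a modification of the Gaussian prior which
tolerates a constant probability of leaving $\X$ at the price of an \emph{additive} constant in the factor.

Section \ref{smain} contains the proof of $(*)$, modulo three lemmas, and the result on its sharpness.
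Section \ref{sext} deals with general convex sets. The remaining proofs are in the Appendix.

\section{Situation and main result}\label{smain}
\subsection{Situation and goal}
Throughout this section $B\ne0$, and $\X$ is an ellitope
\begin{equation}\label{ell}
\X=\{x\in\bR^n:\ \exists t\in\T:\ x^TS_kx\le t_k,\ k\le K\}.
\end{equation}
Here $S_k\succeq0$, $\sum_kS_k\succ0$, and $\T\subset\bR^K_+$ is a computationally tractable convex compact
set which contains a positive vector and is monotone ($0\le t'\le t\in\T$ implies $t'\in\T$).
Linear images $P\X$ of such sets are covered by passing to $AP$ and $BP$.
We want to compare the risk of the estimate described next with $\Ro[\X]$.

\subsection{The linear estimate}
For $Q\succeq0$ put
\[
\Phi(H,Q)=\Tr\big([B-H^TA]Q[B-H^TA]^T\big)+\sigma^2\Tr(H^TH),\qquad\varphi(Q)=\min_H\Phi(H,Q).
\]
Thus $\Phi(H,xx^T)$ is the mean squared error of $\widehat w_H$ at $x$, and $\varphi(Q)$ is the Bayesian risk
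for the prior $\N(0,Q)$. The unique minimizer $H_Q$ is given by $H_Q^T=BQA^T(\sigma^2I+AQA^T)^{-1}$.
The convex compact set
\[
\Q=\{Q\succeq0:\ \exists t\in\T:\ \Tr(QS_k)\le t_k,\ k\le K\}
\]
contains $xx^T$ for all $x\in\X$. Since $\Phi$ is strongly convex in $H$ and affine in $Q$, it has a saddle
point $(H_*,Q_*)$ on $\bR^{m\times\nu}\times\Q$, with $H_*=H_{Q_*}$. Consequently,
\begin{equation}\label{opt}
\Rl^2[\X]\le\Risk^2[\widehat w_{H_*}|\X]\le\Opt:=\min_H\max_{Q\in\Q}\Phi(H,Q)=\varphi(Q_*).
\end{equation}
These are the efficiently computable estimate and risk bound of \cite[Section 2.2 and Lemma 2.2]{JN1}.

\subsection{Lower-bounding the optimal risk}\label{slow}
Replacing $A$ with $A/\sigma$, we may assume that $\sigma=1$. Given $Q\succeq0$, let $D=B-H_Q^TA$.
Multiplying $Q^{1/2}$ on the right by a suitable orthogonal matrix, we get $V$ such that
\[
VV^T=Q,\qquad V^TD^TDV=q:=\Diag\{q_1,\dots,q_n\}.
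\]
Put $\bar A=AV$, $J=\bar A^T\bar A$, $\Z=\{z:Vz\in\X\}$ and $\|y\|_q^2=\sum_iq_iy_i^2$.
Note that we diagonalize the \emph{bias} of the estimate, and not $A$ or $B$.
The formula for $H_Q$ gives $H_Q^T=DQA^T=DV\bar A^T$, whence
\begin{equation}\label{id}
BV=DV(I+J),\qquad\varphi(Q)=\sum_iq_i(1+J_{ii}).
\end{equation}
Let $z$ be drawn from a prior $\pi$ on $\Z$ with finite second moments, and let $\omega=\bar Az+\xi$.
The minimax risk dominates the Bayesian risk of recovering $BVz$, so that by (\ref{id})
\begin{equation}\label{bayes}
\Ro^2[\X]\ge\sum_iq_i\,\bE_\pi\Var_\pi\big([(I+J)z]_i\,\big|\,\omega\big).
\end{equation}
We use (\ref{bayes}) with two priors. The first is a product of one-dimensional least favorable priors.

\begin{lemma}\label{lbox}
If $[-1,1]^n\subset\Z$, then $\varphi(Q)\le\mu_*\Ro^2[\X]$.
\end{lemma}
For an ellipsoid, the optimality conditions supply the required box.
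\begin{lemma}\label{lkkt}
If $K=1$, $Q=Q_*$ and $\Opt>0$, then $[-1,1]^n\subset\Z$.
\end{lemma}
The second prior is a truncated and reweighted Gaussian one. It requires no structure of $\X$.
\begin{lemma}\label{lgauss}
Let $\X\subset\bR^n$ be any compact set, $Q\succeq0$, $\eta\sim\N(0,Q)$ and $s\ge2$. If
$\Prob\{\eta\notin\sqrt s\,\X\}\le1/200$, then for all $A$, $B$, $\sigma$,
\[
\varphi(Q)\le(s+3)\,\Ro^2[\X].
\]
\end{lemma}
The proofs are in Sections \ref{pbox} and \ref{pgauss}.

To apply Lemma \ref{lgauss}, we use a theorem of Sz\'ekely and Bakirov \cite{SB}: if $\psi$ is a positive
semidefinite quadratic form of a centered Gaussian vector and $\bE\psi\le1$, then
$\Prob\{\psi>s\}\le\Prob\{\chi^2_1>s\}$ for all $s\ge2$. Let $\eta\sim\N(0,Q_*)$, and let $t\in\T$ satisfy
$\Tr(Q_*S_k)\le t_k$ for all $k$. Then
\[
\Prob\{\eta\notin\sqrt s\,\X\}\le\sum_k\Prob\{\eta^TS_k\eta>st_k\}\le K\sqrt{2\over\pi s}\,\e^{-s/2}.
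\]
Let $K\ge2$. For $s=2\ln K+8$ we have $s\ge9.38$, and the right hand side is less than $0.0048$.
For $s=2\ln K-\ln\ln K+10$ we have $s\ge\max[2,1.6\ln K]$, and it is less than $0.0043$.
Together with (\ref{opt}), the three lemmas now yield our main result.

\begin{theorem}\label{tmain}
Let $\X$ be the ellitope {\rm(\ref{ell})}, and let $A$, $B$, $\sigma$ be arbitrary. If $K=1$, then
\[
\Risk^2[\widehat w_{H_*}|\X]\le\Opt\le\mu_*\Ro^2[\X].
\]
If $K\ge2$, then
\[
\Risk^2[\widehat w_{H_*}|\X]\le\Opt\le\big(2\ln K+\min[11,\,13-\ln\ln K]\big)\Ro^2[\X].
\]
\end{theorem}

\subsection{Discussion}
\paragraph{1. Sharpness.} Let $\kappa_K$ and $\kappa_K^{\rm lin}$ be the suprema of $\Opt/\Ro^2[\X]$ and of
$\Rl^2[\X]/\Ro^2[\X]$ over all dimensions, all ellitopes (\ref{ell}) with $K$ forms, and all $A$, $B$, $\sigma$.
Taking $n=1$ in Theorem \ref{tmain}, we see from (\ref{mu}) that
\[
\kappa_1^{\rm lin}=\kappa_1=\mu_*.
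\]
This gives an exact answer to the question raised in \cite[Section 1]{JN1} on the possible improvement
for ellipsoids with general $A$.

Semidefinite relaxation over $K$ ellipsoids can lose a factor of order $\ln K$ \cite{NRT}. One might
therefore attribute the logarithm in $(*)$ to the computable bound $\Opt$. In fact it is already present,
with the same coefficient, for the best linear estimate.

\begin{proposition}\label{plow}
There is an absolute constant $C$ such that for all large $K$,
\[
2\ln K-11\ln\ln K-C\le\kappa_K^{\rm lin}\le\kappa_K\le2\ln K-\ln\ln K+13.
\]
The lower bound holds already for polytopes $\{x:|s_k^Tx|\le1,\ k\le K\}$.
\end{proposition}
The proof is in Section \ref{pplow}. We do not determine the coefficient of $\ln\ln K$, nor the exact
value of $\kappa_K$ for a fixed $K\ge2$.

\paragraph{2. Factors independent of $K$.} Lemma \ref{lgauss} can be combined with any tail bound.
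Let $\|\cdot\|_\X$ be the norm with unit ball $\X$. Suppose that $\eta=Fg$, where $g$ is standard Gaussian,
that $\|Fu\|_\X\le\|u\|_2$ for all $u$, and that $\bE\|\eta\|_\X\le\ell$. By Gaussian concentration,
$\Prob\{\|\eta\|_\X>\ell+3.26\}\le\e^{-3.26^2/2}<1/200$. Hence
\begin{equation}\label{conc}
\varphi(FF^T)\le[(\ell+3.26)^2+3]\,\Ro^2[\X]\le(\ell+4)^2\,\Ro^2[\X].
\end{equation}
For example, let $\X=\{x:\|Ux\|_p\le1\}$ with $2\le p<\infty$ and $U$ of rank $n$ with rows $u_k^T$.
Represent $\X$ by $S_k=u_ku_k^T$ and $\T=\{t\ge0:\|t\|_{p/2}\le1\}$. Then $F=Q_*^{1/2}$ satisfies
$\sum_k\|F^Tu_k\|_2^p\le1$, so the above conditions hold with $\ell=\sqrt p$. Thus
$\Opt\le(\sqrt p+4)^2\Ro^2[\X]$, whatever the number of rows of $U$.

\section{Extensions}\label{sext}
\subsection{General symmetric convex sets}
Now let $\X=-\X$ be any convex compact set with nonempty interior. Put
\[
\kappa(\X)=\sup_{A,\,B\ne0,\,\sigma}{\Rl^2[\X]\over\Ro^2[\X]}.
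\]
The (Gaussian) type 2 constant $T_2(\X)$ is the smallest $T$ such that
$\bE\|\sum_ig_ix_i\|_\X^2\le T^2\sum_i\|x_i\|_\X^2$ for all finite collections $\{x_i\}$, the $g_i$ being
independent $\N(0,1)$ variables.

\begin{theorem}\label{ttype}
{\rm(i)} One has $\kappa(\X)\le(T_2(\X)+4)^2$. There are sets with $T_2(\X)\to\infty$ and
$\kappa(\X)/T_2^2(\X)\to1$.

{\rm(ii)} There is a nondecreasing function $\Psi:[1,\infty)\to[1,\infty)$, independent of the dimension,
such that $T_2(\X)\le\Psi(\kappa(\X))$ for all $\X$.
\end{theorem}
The proof is in Section \ref{ptype}. Thus, on a family of signal sets of arbitrary dimensions, linear
estimates are minimax within a constant factor for all $A$, $B$, $\sigma$ \emph{if and only if} the type 2
constants of the sets are bounded. Part (ii) is only qualitative: we do not know whether $\kappa(\X)$ is
always of the order of $T_2^2(\X)$.

The noiseless counterpart of (i) is Maurey's extension theorem \cite{Mau}, by which a Hilbert-valued
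operator on a subspace extends to the whole space with its norm increased at most by the type 2 constant.
For the converse problem in that setting, see \cite{CN}. Our proof of (ii) uses the noise in an
essential way and says nothing about that problem.

\subsection{Byproduct on projection estimates}
Let $d_k(\X)=\min_\Pi\max_{x\in\X}\|x-\Pi x\|_2$ be the Kolmogorov width, the minimum being over
orthogonal projectors of rank $k$. For $A=B=I$, the best projection estimate $\Pi\omega$ has squared risk
$\min_k[\sigma^2k+d_k^2(\X)]$.
\begin{corollary}\label{cproj}
For $A=B=I$,
\[
\min_{0\le k\le n}\big[\sigma^2k+d_k^2(\X)\big]\le4\,(T_2(\X)+4)^2\,\Ro^2[\X].
\]
\end{corollary}
The proof is in Section \ref{pproj}. Since $T_2(\X)$ does not exceed the Rademacher type 2 constant,
this proves the conjecture stated in \cite[Section 2]{Ney}.

\appendix
\section{Proofs}
\subsection{Proofs for Section \ref{smain}}
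\subsubsection{Proof of Lemmas \ref{lbox} and \ref{lkkt}}\label{pbox}
\paragraph{1$^o$.} Let $a_i$ be the columns of $\bar A$, and let $\tau_i=\|a_i\|_2=\sqrt{J_{ii}}$.
Take $z_1,\dots,z_n\in[-1,1]$ independent. If $\tau_i>0$, let $\tau_iz_i$ have the least favorable
distribution for the normal mean problem on $[-\tau_i,\tau_i]$. If $\tau_i=0$, let $z_i$ be a random sign.

Write $z_{-i}=(z_j)_{j\ne i}$. Given $z_{-i}$, the observation is equivalent to $a_iz_i+\xi$. For $\tau_i>0$
a sufficient statistic for $z_i$ is $\tau_iz_i+a_i^T\xi/\tau_i$, so that
$\bE\Var(z_i|\omega,z_{-i})=r(\tau_i)/\tau_i^2$. For $\tau_i=0$ this quantity equals 1. In both cases it is at
least $[\mu_*(1+J_{ii})]^{-1}$ by (\ref{mu}). Additional conditioning can only decrease the expected
conditional variance. Therefore
\[
\bE\Var\big([(I+J)z]_i\,\big|\,\omega\big)\ge(1+J_{ii})^2\,\bE\Var(z_i|\omega,z_{-i})\ge(1+J_{ii})/\mu_*.
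\]
Lemma \ref{lbox} follows from (\ref{id}) and (\ref{bayes}).

\paragraph{2$^o$.} For $K=1$ we can write $\X=\{x:x^TSx\le1\}$ and $\Q=\{Q\succeq0:\Tr(QS)\le1\}$ with
$S\succ0$. Let $\lambda$ be the largest eigenvalue of $S^{-1/2}D^TDS^{-1/2}$. We have $\lambda>0$, since
otherwise $D=0$ and $\Opt=0$ by (\ref{id}). As $(H_*,Q_*)$ is a saddle point, $Q_*$ maximizes
$\Tr(D^TDQ)$ over $\Q$. Hence $\sum_iq_i=\Tr(D^TDQ_*)=\lambda$.

The matrix $V^T(\lambda S-D^TD)V$ is positive semidefinite, and its trace is
$\lambda\Tr(Q_*S)-\lambda\le0$. So it vanishes, that is, $V^TSV=q/\lambda$. For $z\in[-1,1]^n$ we get
$z^TV^TSVz\le\sum_iq_i/\lambda=1$. \qed

\subsubsection{Proof of Lemma \ref{lgauss}}\label{pgauss}
We use the notation of Section \ref{slow}; the derivation of (\ref{id}) and (\ref{bayes}) did not use the
structure of $\X$. If $q=0$, then $\varphi(Q)=0$. Otherwise, scaling $B$, we may assume that $\sum_iq_i=1$.
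Put
\[
\rho=1/s\le1/2,\qquad v=\sum_iq_iJ_{ii},\qquad\hbox{so that}\quad\varphi(Q)=1+v.
\]
Call an index $i$ \emph{heavy} if $q_i>15\rho$, and \emph{light} otherwise. Let $v_+$ and $v_-$ be the parts
of the sum $v$ coming from heavy and from light indices.

\paragraph{1$^o$. The Gaussian model.} Let $\gamma=\N(0,\rho I)$ and $\Sigma=(\rho^{-1}I+J)^{-1}$. Define the
following linear functions of $(z,\xi)$:
\[
\zeta=z-\Sigma\bar A^T\omega,\qquad U=(I+\rho J)\zeta=z-\rho\bar A^T\xi,\qquad
W=(I+J)\zeta=U+(1-\rho)J\zeta.
\]
Under the prior $\gamma$, the vector $\zeta\sim\N(0,\Sigma)$ is independent of $\omega$. The identity
$(I+J)\Sigma(I+J)=\rho[I+(2-\rho)J]+(1-\rho)^2J\Sigma J$, which is checked on the eigenvalues of $J$, gives
\begin{equation}\label{eg}
\bE_\gamma\|W\|_q^2=\rho[1+(2-\rho)v]+\beta,\qquad\beta:=(1-\rho)^2\Tr(qJ\Sigma J).
\end{equation}
Since $(I+J)z-W$ is a function of $\omega$, (\ref{bayes}) says that for every prior $\pi$ on $\Z$ with finite
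second moments,
\begin{equation}\label{split}
\Ro^2[\X]\ge\bE_\pi\|W\|_q^2-\bE_\pi\big\|\bE_\pi[W|\omega]\big\|_q^2.
\end{equation}

\paragraph{2$^o$. The prior.} Let $R$ change the signs of all heavy coordinates, and let $G=\Z\cap R\Z$.
By assumption $\gamma(\Z)\ge0.995$, so $\gamma(G)\ge0.99$. Write $W=Mz+N\xi$ and put
\[
Y(z)={\textstyle{1\over2}}\big(\|Mz\|_q^2+\|MRz\|_q^2\big)-\bE_\gamma\|Mz\|_q^2.
\]
Let $\pi$ have density, with respect to $\gamma$, proportional to $1_G\cdot(1+1_{Y>0})$. This prior is
supported on $\Z$ and is $R$-invariant. We claim that
\begin{equation}\label{prior}
\hbox{(a) }\ {d\pi\over d\gamma}\le{2\over0.99},\qquad
\hbox{(b) }\ {\rm KL}(\pi\|\gamma)\le{1\over14},\qquad
\hbox{(c) }\ \bE_\pi\|W\|_q^2\ge\bE_\gamma\|W\|_q^2.
\end{equation}
Item (a) is clear. For (b), let $\pi_a$ be the exponential tilt of $\gamma(\cdot|G)$ by $a1_{Y>0}$, so that
$\pi=\pi_{\ln2}$. Then
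\[
{\rm KL}(\pi\|\gamma)=\ln{1\over\gamma(G)}+\int_0^{\ln2}a\Var_{\pi_a}(1_{Y>0})\,da
\le\ln{1\over0.99}+{(\ln2)^2\over8}<{1\over14}.
\]
For (c), note that under $\gamma$ the variable $Y$ has the form $\sum_j\lambda_j(g_j^2-1)$ with independent
standard normal $g_j$. Hence $\bE_\gamma Y^4\le15(\bE_\gamma Y^2)^2$. With norms taken in $L_p(\gamma)$,
H\"older's inequality gives $\|Y\|_1\ge\|Y\|_2^3/\|Y\|_4^2\ge15^{-3/4}\|Y\|_4$. Since
$Y(1+1_{Y>0})=Y+Y_+$ has mean ${1\over2}\|Y\|_1$ and does not exceed $2|Y|$,
\[
\bE_\gamma\big[Y(1+1_{Y>0})1_G\big]\ge\big({\textstyle{1\over2}}\,15^{-3/4}-2\cdot100^{-3/4}\big)\|Y\|_4\ge0.
\]
Thus $\bE_\pi Y\ge0$. By $R$-invariance of $\pi$, this means that
$\bE_\pi\|Mz\|_q^2\ge\bE_\gamma\|Mz\|_q^2$. As $\xi$ is centered and independent of $z$, (c) follows.

\paragraph{3$^o$. The shift of the posterior mean.} Let $m(\omega)=\bE_\pi[\Sigma^{-1/2}\zeta|\omega]$ and
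$f=m^T\Sigma^{-1/2}\zeta-{1\over2}\|m\|_2^2$. By independence of $\zeta$ and $\omega$ under $\gamma$, we have
$\bE_\gamma\e^f=1$. The entropy inequality $\bE_\pi f\le{\rm KL}(\pi\|\gamma)+\ln\bE_\gamma\e^f$ and
(\ref{prior}.b) yield
\begin{equation}\label{shift}
\bE_\pi\|m\|_2^2=2\,\bE_\pi f\le1/7.
\end{equation}
Put $\bar U=\bE_\pi[U|\omega]$. Then $\bE_\pi[W|\omega]=\bar U+(1-\rho)J\Sigma^{1/2}m$, and the squared
$\|\cdot\|_q$-norm of the last term is at most $\beta\|m\|_2^2$. Using
$\|a+b\|_q^2\le{7\over6}\|a\|_q^2+7\|b\|_q^2$ and (\ref{shift}), we get
\[
\bE_\pi\|\bE_\pi[W|\omega]\|_q^2\le{\textstyle{7\over6}}\bE_\pi\|\bar U\|_q^2+\beta.
\]
When this is combined with (\ref{eg}), (\ref{split}) and (\ref{prior}.c), the term $\beta$ cancels:
\begin{equation}\label{reduced}
\Ro^2[\X]\ge\rho[1+(2-\rho)v]-{\textstyle{7\over6}}\sum_iq_i\bE_\pi\bar U_i^2.
\end{equation}

\paragraph{4$^o$. Light indices.} Let $\theta=\min[1,15\rho]$, and let $q_-$ be $q$ with the heavy entries
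replaced by zeros. We have $\bar U=(I+\rho J)\Sigma^{1/2}m$ and $(I+\rho J)\Sigma(I+\rho J)=\rho I+\rho^2J$.
The spectral norm of $q_-^{1/2}(\rho I+\rho^2J)q_-^{1/2}$ is at most $\rho\theta+\rho^2v_-$. By (\ref{shift}),
\begin{equation}\label{light}
{\textstyle{7\over6}}\sum_{i\ \rm light}q_i\bE_\pi\bar U_i^2\le{\rho\theta+\rho^2v_-\over6}
\le{\rho\theta\over6}+\rho(1-\rho)v_-.
\end{equation}

\paragraph{5$^o$. Heavy indices.} These exist only if $\rho<1/15$. Let $u={1\over2}(z-Rz)$ be the heavy
part of $z$. Given the unordered pair $\{z,Rz\}$, the vector $u$ is known up to a sign $\epsilon$, which is
uniformly distributed by $R$-invariance. Put $c=\|\bar Au\|_2^2$. The posterior mean $\bar\epsilon$ of this
sign is such that $\epsilon\bar\epsilon$ is distributed as $\tanh(c+\sqrt c\,g)$, $g\sim\N(0,1)$. Hence,
conditionally on the pair,
\[
\bE\bar\epsilon^2=\bE\epsilon\bar\epsilon=\bE\tanh(c+\sqrt c\,g)\le c+\bE\tanh(\sqrt c\,g)=c.
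\]
By Jensen's inequality, (\ref{prior}.a) and the formula for Gaussian fourth moments,
\[
\bE_\pi\|\bE_\pi[u|\omega]\|_q^2\le{2\over0.99}\bE_\gamma\big[\|u\|_q^2\|\bar Au\|_2^2\big]
\le{6\rho^2\over0.99}\sum_{i\ \rm heavy}J_{ii}\le{0.4\over0.99}\,\rho v_+.
\]
The heavy part of $\rho\bar A^T\xi$ has mean squared $\|\cdot\|_q$-norm $\rho^2v_+\le\rho v_+/15$, and conditioning on
$\omega$ does not increase it. Since $U=z-\rho\bar A^T\xi$, the triangle inequality gives
\begin{equation}\label{heavy}
{\textstyle{7\over6}}\sum_{i\ \rm heavy}q_i\bE_\pi\bar U_i^2
\le{7\over6}\left[\sqrt{0.4\over0.99}+\sqrt{1\over15}\right]^2\rho v_+
\le{7\over6}\cdot{4\over5}\,\rho v_+\le\rho(1-\rho)v_+.
\end{equation}

\paragraph{6$^o$.} Substituting (\ref{light}) and (\ref{heavy}) into (\ref{reduced}), we obtain
\[
\Ro^2[\X]\ge\rho(1+v-\theta/6)\ge s^{-1}(1-\theta/6)\,\varphi(Q).
\]
The factor $s/(1-\theta/6)$ equals $6s/5$ when $s\le15$, and $s^2/(s-5/2)$ when $s\ge15$. In both cases it is
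at most $s+3$. \qed

\subsubsection{Proof of Proposition \ref{plow}}\label{pplow}
Only the first inequality needs proof. Let $\tau$ be large, $n=\lceil\tau^8\rceil$ and $h=\tau^{-3}$.
Let $\epsilon$ be uniformly distributed on $\{-1,1\}^n$. Below $c_i$, $C_i$ are positive absolute constants.

\paragraph{1$^o$.} We need a standard moderate deviation bound: if $\|a\|_2=1$ and
$\|a\|_\infty\le2\tau^{-2}$, then
\begin{equation}\label{md}
\Prob\{a^T\epsilon>\tau\}\ge c_1\tau^{-1}\e^{-\tau^2/2}.
\end{equation}
To verify it, tilt the law of $\epsilon$ by $\e^{\lambda a^T\epsilon}$ with $\lambda=\tau+2/\tau$. Since
$\sum_ia_i^4\le4\tau^{-4}$, for large $\tau$ we have
\[
\sum_i\ln\cosh(\lambda a_i)\ge{\lambda^2\over2}-{\lambda^4\over3\tau^4}\ge{\lambda^2\over2}-1,\qquad
\lambda\ge\bar m:=\sum_ia_i\tanh(\lambda a_i)\ge\lambda-{4\lambda^3\over3\tau^4}>\tau.
\]
Under the tilted law, $a^T\epsilon$ has mean $\bar m$ and variance in $[1/2,1]$, and it is a sum of
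independent terms bounded by $2\tau^{-2}$. By the Berry--Esseen theorem, it falls in
$[\bar m,\bar m+1/\tau]$ with tilted probability at least $c_2/\tau-C_1/\tau^2$. On this event, the density of
the original law with respect to the tilted one is at least
$\exp\{\lambda^2/2-1-\lambda(\lambda+1/\tau)\}\ge c_3\e^{-\tau^2/2}$. This proves (\ref{md}).

\paragraph{2$^o$. The polytope.} Suppose that $u\in\bR^n$ satisfies $\sum_i\min[|u_i|,2h]^2>\tau^{-2}$. Then
there is $b$ with $|b_i|\le\min[|u_i|,2h]$ and $\|b\|_2=1/\tau$. The contraction principle
\cite[Theorem 4.4]{LT} states that $\Prob\{|b^T\epsilon|>1\}\le2\Prob\{|u^T\epsilon|>1\}$. By symmetry and by
(\ref{md}) with $a=\tau b$,
\[
\Prob\{u^T\epsilon>1\}\ge p:={\textstyle{1\over2}}c_1\tau^{-1}\e^{-\tau^2/2}.
\]
Half-spaces in $\bR^n$ have VC dimension $n+1$. By the $\varepsilon$-net theorem \cite{HW}, there are
$N\le C_2np^{-1}\ln(n/p)$ sign vectors $\epsilon^1,\dots,\epsilon^N$ such that every half-space of probability
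at least $p$ contains one of them. Put
\[
{\cal P}=\{u:\ \|u\|_\infty\le1,\ |u^T\epsilon^j|\le1,\ j\le N\}.
\]
This set contains the basic orths $\pm e_i$, and by construction
\begin{equation}\label{clip}
\sum_i\min[|u_i|,2h]^2\le\tau^{-2}\qquad\forall u\in{\cal P}.
\end{equation}

\paragraph{3$^o$. The estimation problem.} Let $\X={\cal P}\times[-h,h]^n$, $A[u;v]=u-v$ and $B[u;v]=u$.
The set $\X$ is given by $N+2n\le C_3\tau^{11}\e^{\tau^2/2}$ two-sided linear inequalities.

Average the squared bias of $\widehat w_H$ over independent $u$ and $v$, uniformly distributed on
$\{\pm e_i\}$ and on $\{-h,h\}^n$. With $\|\cdot\|_F$ the Frobenius norm, we get for every $\sigma$
\[
\Rl^2[\X]\ge\min_H\big[n^{-1}\|I-H\|_F^2+h^2\|H\|_F^2\big]={nh^2\over1+nh^2}\ge{\tau^2\over1+\tau^2}.
\]
On the other hand, let $\widehat w_i(\omega)$ be the point of $[\omega_i-h,\omega_i+h]$ closest to the origin.
Without noise this segment contains $u_i$, so that $|\widehat w_i-u_i|\le\min[|u_i|,2h]$. By (\ref{clip}), the
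noiseless error is at most $1/\tau$. As $\widehat w$ is 1-Lipschitz, $\Ro[\X]\le1/\tau+\sigma\sqrt n$.
Letting $\sigma\to0$, we conclude that
\begin{equation}\label{ex}
\sup_\sigma{\Rl^2[\X]\over\Ro^2[\X]}\ge{\tau^4\over1+\tau^2}\ge\tau^2-1.
\end{equation}
Given a large $K$, take $\tau^2=2\ln K-11\ln\ln K-C_4$ with $C_4$ large enough. Then
$C_3\tau^{11}\e^{\tau^2/2}\le K$, and repeating constraints brings their number to exactly $K$. \qed

\subsection{Proofs for Section \ref{sext}}
Put $\Q_\X={\rm conv}\{xx^T:x\in\X\}$. The argument which led to (\ref{opt}) gives
\begin{equation}\label{lin}
\Rl^2[\X]=\min_H\max_{Q\in\Q_\X}\Phi(H,Q)=\max_{Q\in\Q_\X}\varphi(Q).
\end{equation}
We also use the bound, valid for centered Gaussian variables $g_1,\dots,g_k$ with variances at most 1,
\begin{equation}\label{max}
\bE\max_{i\le k}g_i^2\le\int_0^\infty\min[1,k\e^{-r/2}]\,dr=2\ln k+2.
\end{equation}

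\subsubsection{Proof of Theorem \ref{ttype}}\label{ptype}
\paragraph{1$^o$. Part (i).} Every $Q\in\Q_\X$ is $FF^T$ with $F=[\sqrt{p_1}x_1,\dots,\sqrt{p_k}x_k]$, where
$x_i\in\X$ and $p$ is a probability vector. By the Cauchy inequality $\|Fu\|_\X\le\|u\|_2$, and
$\bE\|Fg\|_\X\le T_2(\X)$. The upper bound now follows from (\ref{conc}) and (\ref{lin}).

For the polytopes of Section \ref{pplow}, (\ref{max}) gives $T_2^2(\X)\le2\ln K+2$, while (\ref{ex}) gives
$\kappa(\X)\ge(2-o(1))\ln K$. Together with the upper bound, this proves the second claim of (i).

\paragraph{2$^o$. Tools for part (ii).} Let $\|\cdot\|_*$ be the norm conjugate to $\|\cdot\|_\X$. Let $C_*(\X)$ be
its Gaussian cotype 2 constant, that is, the smallest $C$ such that
$\sum_i\|f_i\|_*^2\le C^2\bE\|\sum_ig_if_i\|_*^2$ for all finite collections $\{f_i\}$. Let ${\cal K}(\X)$ be the
Gaussian $K$-convexity constant of $\|\cdot\|_\X$. We use two known facts (see \cite{MS,TJ}).
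\begin{itemize}
\item[(A)] $T_2(\X)\le{\cal K}(\X)\,C_*(\X)$.
\item[(B)] (Pisier \cite{Pis}) For every $k$ there is $c(k)<\infty$ such that ${\cal K}(\X)\le c(k)$ whenever no
subspace of $(\bR^n,\|\cdot\|_\X)$ is within Banach--Mazur distance 2 of $\ell_1^k$.
\end{itemize}

\paragraph{3$^o$.} We claim that $C_*(\X)\le2\kappa(\X)$.

Let $F=[f_1,\dots,f_k]$ with $\sum_i\|f_i\|_*^2=1$. Choose $x_i\in\X$ with $f_i^Tx_i=\|f_i\|_*$, and let $V$
have columns $\|f_i\|_*x_i$. For $Q\succeq0$ put $M(Q)=(Q^{1/2}FF^TQ^{1/2})^{1/2}$. We have $VV^T\in\Q_\X$,
and $\Tr M(VV^T)$ is the nuclear norm of $F^TV$, which is at least $\Tr(F^TV)=1$. Positive definite matrices
are dense in $\Q_\X$. So for every $\delta>0$ there is a positive definite $Q\in\Q_\X$ such that $M=M(Q)$
has trace at least $1-\delta$.

Consider the problem with $A=Q^{-1/2}$, $B=M^{1/2}A$ and $\sigma=1$. By (\ref{lin}),
\[
\Rl^2[\X]\ge\varphi(Q)={\textstyle{1\over2}}\Tr M\ge{\textstyle{1\over2}}(1-\delta).
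\]
For a prior on $\X$, the posterior mean $m(\omega)=\bE[Ax|\omega]$ takes values in $A\X$, and its Jacobian is
the posterior covariance matrix of $Ax$. By Gaussian integration by parts, the Bayesian risk equals
\[
\bE\Tr\big(M\nabla m(Ax+\xi)\big)=\bE\,\xi^TMm(Ax+\xi)\le\bE\|AM\xi\|_*=\bE\Big\|\sum_ig_if_i\Big\|_*.
\]
The last equality holds because $AM^2A=FF^T$. Since $\X$ is compact, $\Ro^2[\X]$ is the supremum of the
Bayesian risks. Hence ${1\over2}(1-\delta)\le\kappa(\X)\,\bE\|\sum_ig_if_i\|_*$, and the claim follows.

\paragraph{4$^o$.} Let $E$ be a subspace, and view $\Y=\X\cap E$ as a signal set in $E$. We claim that
$\kappa(\Y)\le9\kappa(\X)$.

Let $\Pi$ be the orthogonal projector onto $E$, and let $\Pi'=I-\Pi$. Given data $A$, $B$, $\sigma$ on $E$ and
$L>0$, consider the problem of recovering $B\Pi x$, $x\in\X$, from
\[
\omega=A\Pi x+\sigma\xi,\qquad\omega'=L\Pi'x+\sigma\xi',
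\]
with independent standard Gaussian $\xi$, $\xi'$. For $x\in\Y$ the observation $\omega'$ is pure noise, so the
optimal linear risk in this problem is at least $\Rl[\Y]$.

Let $\bar x(\omega')$ be the shortest minimizer of $\|\omega'/L-\Pi'y\|_2$ over $y\in\X$. Projection onto the
convex set $\Pi'\X$ is nonexpansive, so $\|\Pi'(x-\bar x)\|_2\le\sigma\|\xi'\|_2/L$. Let $\X$ contain the centered
ball of radius $r>0$. On the event $\sigma\|\xi'\|_2\le Lr$ we have
\[
\Pi(x-\bar x)=x-\bar x-\Pi'(x-\bar x)\in3\Y.
\]
Take a bounded, nearly minimax estimate $\widehat w$ for the signal set $3\Y$, and use the estimate
$B\Pi\bar x+\widehat w(\omega-A\Pi\bar x)$. Its loss is bounded, and the probability of the above event tends to
1 as $L\to\infty$. Conditioning on $\xi'$, we see that the upper limit of the squared minimax risk, as
$L\to\infty$, is at most $\Ro^2[3\Y]$. Finally, $\Ro^2[3\Y]\le9\Ro^2[\Y]$, because rescaling turns the problem
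on $3\Y$ into the problem on $\Y$ with the smaller noise level $\sigma/3$. This proves the claim.

\paragraph{5$^o$.} Suppose that a subspace $E$ is within distance 2 of $\ell_1^k$. Its dual is then within
distance 2 of $\ell_\infty^k$. Testing the cotype inequality on the basic orths of $\ell_\infty^k$ and using
(\ref{max}), 3$^o$ and 4$^o$, we get
\[
{1\over2}\sqrt{k\over2\ln k+2}\le C_*(\X\cap E)\le18\,\kappa(\X).
\]
This fails for some $k=k(\kappa(\X))$ which depends only on $\kappa(\X)$. By (A), (B) and 3$^o$,
\[
T_2(\X)\le2\kappa(\X)\,c\big(k(\kappa(\X))\big).
\]
Both $c(\cdot)$ and $k(\cdot)$ can be taken nondecreasing, which proves (ii). \qed

\subsubsection{Proof of Corollary \ref{cproj}}\label{pproj}
For $A=B=I$, the optimal matrix in (\ref{lin}) is $H=Q(\sigma^2I+Q)^{-1}$ for some $Q\succeq0$. It is
symmetric, with spectrum in $[0,1]$. Let $\Pi$ be its spectral projector for the eigenvalues that are at
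least $1/2$. Then $\Pi\preceq4H^2$ and $I-\Pi\preceq4(I-H)^2$. Therefore, for all $x\in\X$,
\[
\sigma^2\Tr\,\Pi+\|x-\Pi x\|_2^2\le4\Phi(H,xx^T)\le4\Rl^2[\X].
\]
It remains to apply Theorem \ref{ttype}(i). \qed

\begin{thebibliography}{99}\small
\bibitem{CN} P.~Casazza, N.~Nielsen. The Maurey extension property for Banach spaces with the
Gordon--Lewis property and related structures. {\em Studia Math.} 155 (2003), 1--21.
\bibitem{Don} D.~Donoho. Statistical estimation and optimal recovery. {\em Ann. Statist.} 22 (1994), 238--270.
\bibitem{DLM} D.~Donoho, R.~Liu, B.~MacGibbon. Minimax risk over hyperrectangles, and implications.
{\em Ann. Statist.} 18 (1990), 1416--1437.
\bibitem{HW} D.~Haussler, E.~Welzl. $\varepsilon$-nets and simplex range queries.
{\em Discrete Comput. Geom.} 2 (1987), 127--151.
\bibitem{IH} I.~Ibragimov, R.~Has'minskii. On nonparametric estimation of the value of a linear functional
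in Gaussian white noise. {\em Theory Probab. Appl.} 29 (1985), 18--32.
\bibitem{JZ} A.~Javanmard, L.~Zhang. The minimax risk of truncated series estimators for symmetric convex
polytopes. arXiv:1201.2462.
\bibitem{JN1} A.~Juditsky, A.~Nemirovski. Near-optimality of linear recovery in Gaussian observation scheme
under $\|\cdot\|_2^2$-loss. {\em Ann. Statist.} 46 (2018), 1603--1629.
\bibitem{JN2} A.~Juditsky, A.~Nemirovski. Near-optimality of linear recovery from indirect observations.
{\em Math. Stat. Learn.} 1 (2018), 171--225.
\bibitem{JN3} A.~Juditsky, A.~Nemirovski. {\em Statistical Inference via Convex Optimization.}
Princeton University Press, 2020.
\bibitem{LT} M.~Ledoux, M.~Talagrand. {\em Probability in Banach Spaces.} Springer, 1991.
\bibitem{Mau} B.~Maurey. Un th\'eor\`eme de prolongement. {\em C. R. Acad. Sci. Paris} A 279 (1974), 329--332.
\bibitem{MS} V.~Milman, G.~Schechtman. {\em Asymptotic Theory of Finite Dimensional Normed Spaces.}
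Lecture Notes in Math. 1200, Springer, 1986.
\bibitem{NRT} A.~Nemirovski, C.~Roos, T.~Terlaky. On maximization of quadratic form over intersection of
ellipsoids with common center. {\em Math. Program.} 86 (1999), 463--473.
\bibitem{Ney} M.~Neykov. Polynomial-time near-optimal estimation over certain type-2 convex bodies.
arXiv:2512.22714.
\bibitem{PWX} R.~Pathak, M.~Wainwright, L.~Xiao. Noisy recovery from random linear observations: sharp
minimax rates under elliptical constraints. arXiv:2303.12613.
\bibitem{Pin} M.~Pinsker. Optimal filtering of square integrable signals in Gaussian white noise.
{\em Probl. Inf. Transm.} 16 (1980), 120--133.
\bibitem{Pis} G.~Pisier. Holomorphic semi-groups and the geometry of Banach spaces.
{\em Ann. of Math.} 115 (1982), 375--392.
\bibitem{SB} G.~Sz\'ekely, N.~Bakirov. Extremal probabilities for Gaussian quadratic forms.
{\em Probab. Theory Related Fields} 126 (2003), 184--202.
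\bibitem{TJ} N.~Tomczak-Jaegermann. {\em Banach--Mazur Distances and Finite-Dimensional Operator Ideals.}
Longman, 1989.
\end{thebibliography}
\end{document}
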